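\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}

\title{A Chord--Shadow Inequality for Convex Bodies\\ and the Holmes--Thompson Isoperimetrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an origin-symmetric convex body of volume one in $\mathbb R^n$, we study the length of the central chord in a given direction multiplied by the area of the shadow in that direction. We construct, for every $n\ge2$, a polytope for which this product is larger than for the Euclidean ball in all directions at once. Equivalently, in every dimension $n\ge2$ there is a normed space whose unit ball lies in the interior of its Holmes--Thompson isoperimetrix. This answers a question from Minkowski geometry studied by Martini and Mustafaev. We determine the largest possible value of the minimal product for $n=2,3,7,23$, and show that it is asymptotic to $\sqrt n$, which is $\sqrt{\pi/2}$ times the asymptotic value for the ball. In dimension three, the extremal bodies are precisely the linear images of the regular dodecahedron.
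\end{abstract}

\noindent{\it Key words:} cross-section measures; projection body; Holmes--Thompson area; isoperimetrix; equiangular lines; difference sets

\noindent{\it 2020 Mathematics Subject Classification:} 52A40; 52A21; 46B20; 05B10

\section{Introduction}

The volume of a convex body is controlled by its sections and its projections in complementary directions. For a convex body $K=-K$ in $\mathbb R^n$ and a unit vector $u$, the basic quantity of this kind is
\begin{gather*}
\gamma(K,u):=\frac{\vol_1(K\cap\mathbb Ru)\,\vol_{n-1}(K|u^\perp)}{\vol_n(K)},
\end{gather*}
where $K|u^\perp$ is the orthogonal projection of $K$ to $u^\perp$. There are four ways to take extrema in $u$ and then in $K$, and three of them lead to classical results. The smallest value of $\gamma(K,u)$ is $1$, attained by cylinders. The largest is $n$, attained by double cones; see \cite{RS}. For ellipsoids, $\gamma(K,u)$ has the constant value
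\begin{gather*}
\beta_n:=\frac{2\kappa_{n-1}}{\kappa_n}\sim\sqrt{\frac{2n}{\pi}},
\end{gather*}
where $\kappa_n$ is the volume of the Euclidean unit ball, and Petty's projection inequality \cite{P} implies that $\max_u\gamma(K,u)\ge\beta_n$ for every $K$. This paper is devoted to the fourth problem, which concerns
\begin{gather*}
\gamma(K):=\min_u\gamma(K,u)\qquad\text{and}\qquad\Gamma_n:=\max_K\gamma(K).
\end{gather*}
The first question here is whether ellipsoids are again extremal, that is, whether every $K$ has a direction with $\gamma(K,u)\le\beta_n$.

This question comes from the isoperimetric problem in normed spaces. Let $B$ be the unit ball of a norm on $\mathbb R^n$, and let $K=B^\circ$ be its polar body. The Holmes--Thompson volume is $\vol_n(K)/\kappa_n$ times Lebesgue measure, and the Holmes--Thompson area has the density $\vol_{n-1}(K|u^\perp)/\kappa_{n-1}$ on hyperplanes with unit normal $u$; see \cite{HT,T}. The solutions of the associated isoperimetric problem are homothetic to each other. The \emph{isoperimetrix} $\widehat I_B$ is the centered solution whose surface area is $n$ times its volume, so that $\widehat I_B=B$ in the Euclidean case. Its support function is
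\begin{gather}\label{iso}
h_{\widehat I_B}(u)=\frac{\kappa_n}{\kappa_{n-1}}\,\frac{\vol_{n-1}(K|u^\perp)}{\vol_n(K)}=\frac{\gamma(K,u)}{\beta_n}\,h_B(u).
\end{gather}
By Petty's inequality, $\widehat I_B$ never lies in the interior of $B$. Our question is whether $B$ can lie in the interior of $\widehat I_B$, and how deep inside it can lie. The comparison of $B$ with $\widehat I_B$ is discussed in Thompson's book \cite{T}, and Martini and Mustafaev studied it in terms of inner and outer radii and of the product $\gamma(K,u)$; see \cite{MM1,MM2}. In the plane, the regular hexagon is a well-known example, with $\gamma=4/3>4/\pi$. For $n\ge3$ the question has, to our knowledge, remained open.

We answer it in all dimensions. Put
\begin{gather*}
\delta_n:=\sqrt{n+2}-\frac{2}{\sqrt{n+2}+1},
\end{gather*}
and note that $\delta_n<\sqrt n$ for $n\ge2$.

\begin{Theorem}\label{main}
Let $n\ge2$.
\begin{enumerate}
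\item[$(1)$] There is an origin-symmetric polytope $K\subset\mathbb R^n$ with $\gamma(K,u)>\beta_n$ for all $u$. Thus $\Gamma_n>\beta_n$.
\item[$(2)$] We have $\Gamma_n\le\delta_n$, with equality for $n=2,3,7,23$:
\begin{gather*}
\Gamma_2=\frac43,\qquad\Gamma_3=\frac{1+\sqrt5}{2},\qquad\Gamma_7=\frac52,\qquad\Gamma_{23}=\frac{14}{3}.
\end{gather*}
For $n=3$, the maximizers are exactly the linear images of the regular dodecahedron.
\item[$(3)$] $\Gamma_n=\sqrt n+O\big(n^{2/5}\big)$ for $n\to\infty$. In particular, $\Gamma_n/\beta_n\to\sqrt{\pi/2}$.
\end{enumerate}
\end{Theorem}

We do not determine the exact value of $\Gamma_n$ in the remaining dimensions.

The proof starts from an integral representation of $\gamma(K,u)$ with respect to a probability measure $\mu_K$, a version of the cone-volume measure of $K$. For the upper bound we make $\mu_K$ isotropic, as in the work of Lutwak, Yang and Zhang \cite{LYZ}, and apply a moment inequality of Bukh and Cox \cite{BC}. The number $\delta_n$ is also the bound for projection constants stated by K\"onig and Tomczak-Jaegermann \cite{KT} and proved in \cite{DL}; Remark~\ref{proj} explains this coincidence. Equiangular lines and related combinatorial configurations have long been used to obtain large projection constants, see \cite{K,KT}, and we borrow this idea. The additional difficulty in our problem is that the measure cannot be chosen: it is dictated by the volumes of the facets. Our main tool is Proposition~\ref{cyclic}, which turns an arbitrary nonempty set $A\subset\mathbb Z/n\mathbb Z$ into a facet-transitive polytope with $\gamma(K)\ge|A-A|/|A|$. For a recent example with icosahedral symmetry in a related problem on the Busemann area, see \cite{BP7}.

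\section{An integral representation and the upper bound}\label{Section2}

In this section we express $\gamma(K,u)$ as a first absolute moment and deduce the inequality $\gamma(K)\le\delta_n$. All convex bodies are origin-symmetric. We write $\|\cdot\|_K$ for the norm with unit ball $K$, and $|\cdot|$ for the Euclidean norm.

The function $\|\cdot\|_K$ is differentiable almost everywhere. At a point $x$ of differentiability, its gradient $a$ satisfies
\begin{gather}\label{grad}
\langle a,x\rangle=\|x\|_K\qquad\text{and}\qquad|\langle a,u\rangle|\le\|u\|_K\quad\text{for all }u\in\mathbb R^n.
\end{gather}

\begin{Definition}
Let $X$ be a random vector with the density $e^{-\|x\|_K}/(n!\vol_n(K))$. We denote by $\mu_K$ the distribution of the gradient of $\|\cdot\|_K$ at $X$. It is an even probability measure on the boundary of $K^\circ$.
\end{Definition}

\begin{Proposition}\label{rep}
For each convex body $K$ and each unit vector $u$,
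\begin{gather}\label{int-rep}
\gamma(K,u)=\frac{n}{\|u\|_K}\int|\langle a,u\rangle|\,d\mu_K(a)\qquad\text{and}\qquad\|u\|_K=\max_{a\in\supp\mu_K}\langle a,u\rangle.
\end{gather}
Moreover, $\mu_{TK}$ is the image of $\mu_K$ under $(T^{-1})^t$, and $\gamma(TK)=\gamma(K)$, for all $T\in GL(n,\mathbb R)$.
\end{Proposition}

\begin{proof}
Put $L=K|u^\perp$. For $y\in u^\perp$, the function $t\mapsto e^{-\|y+tu\|_K}$ is Lipschitz and unimodal, vanishes at infinity, and has the maximum $e^{-\|y\|_L}$. Its total variation is therefore $2e^{-\|y\|_L}$. Integration over $y$ gives
\begin{gather*}
n!\vol_n(K)\int|\langle a,u\rangle|\,d\mu_K(a)=\int_{\mathbb R^n}\big|\partial_ue^{-\|x\|_K}\big|\,dx=2(n-1)!\vol_{n-1}(L).
\end{gather*}
As $\vol_1(K\cap\mathbb Ru)=2/\|u\|_K$, this is the first formula. For almost all $x$, the gradient at $x$ belongs to $\supp\mu_K$. The second formula thus follows from \eqref{grad} and continuity. The last assertion follows from $\|x\|_{TK}=\|T^{-1}x\|_K$ and \eqref{int-rep}.
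\end{proof}

Hence $\gamma(K)$ is the largest constant with
\begin{gather}\label{char}
\gamma(K)\,\|u\|_K\le n\int|\langle a,u\rangle|\,d\mu_K(a)\qquad\text{for all }u\in\mathbb R^n.
\end{gather}
Since $\gamma$ is linearly invariant and continuous in the Hausdorff metric, the maximum $\Gamma_n$ exists by the compactness of the Banach--Mazur compactum.

The next inequality is due to Bukh and Cox \cite{BC}; see also \cite{DL}. We include a proof because we need the case of equality.

\begin{Lemma}\label{moment}
Let $n\ge2$ and $\alpha:=(n+2)^{-1/2}$. Let $\mu$ be an even probability measure with compact support in $\mathbb R^n\setminus\{0\}$ such that $\int\langle a,u\rangle^2d\mu(a)=|u|^2/n$ for all $u$. Then
\begin{gather*}
I:=\iint|\langle a,b\rangle|\,d\mu(a)d\mu(b)\le\frac{\delta_n}{n}.
\end{gather*}
If equality holds, then $\supp\mu=\{\pm a_1,\dots,\pm a_N\}$ with $N=n(n+1)/2$ unit vectors satisfying $|\langle a_i,a_j\rangle|=\alpha$ for $i\ne j$.
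\end{Lemma}

\begin{proof}
Let $\nu$ be the image of $|a|\,d\mu(a)$ under $a\mapsto a/|a|$. As $\int|a|^2d\mu=1$, the total mass $m$ of $\nu$ is at most $1$, with equality only if $\mu$ is supported by the unit sphere. For unit vectors $\xi,\eta$ we abbreviate $t=\langle\xi,\eta\rangle$. Then $I=\iint|t|\,d\nu d\nu$, and the inequality $2|a||b|\le|a|^2+|b|^2$ yields
\begin{gather}\label{second}
\iint t^2\,d\nu d\nu\le\iint\big\langle a,b/|b|\big\rangle^2d\mu(a)d\mu(b)=\frac1n.
\end{gather}
The Gegenbauer polynomials
\begin{gather*}
G_2(t)=t^2-\frac1n,\qquad G_4(t)=t^4-\frac{6t^2}{n+4}+\frac{3}{(n+2)(n+4)}
\end{gather*}
define positive definite kernels on the sphere, by the addition formula for spherical harmonics. We have
\begin{gather*}
\big(t^2-\alpha^2\big)^2=G_4(t)+\Big(\frac6{n+4}-\frac2{n+2}\Big)G_2(t)+\frac{2\alpha^2(1-\alpha^2)}{n},
\end{gather*}
and the coefficient of $G_2$ is positive. Therefore
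\begin{gather}\label{fourth}
\iint\big(t^2-\alpha^2\big)^2d\nu d\nu\ge\frac{2\alpha^2(1-\alpha^2)}{n}\,m^2.
\end{gather}
For $|t|\le1$, the obvious estimate $(t^2-\alpha^2)^2\le(1+\alpha)^2(|t|-\alpha)^2$ can be written as
\begin{gather}\label{poly}
2\alpha|t|\le t^2+\alpha^2-\frac{(t^2-\alpha^2)^2}{(1+\alpha)^2},
\end{gather}
with equality only for $|t|\in\{\alpha,1\}$. We integrate \eqref{poly} and insert \eqref{second} and \eqref{fourth}. This gives
\begin{gather*}
2\alpha I\le\frac1n+m^2\alpha^2\Big(1-\frac{2(1-\alpha)}{n(1+\alpha)}\Big).
\end{gather*}
The last bracket is positive, so we may replace $m$ by $1$. Using $n\alpha=1/\alpha-2\alpha$, we arrive at
\begin{gather*}
nI\le\frac1{2\alpha}+\frac{n\alpha}{2}-\frac{\alpha(1-\alpha)}{1+\alpha}=\frac1\alpha-\frac{2\alpha}{1+\alpha}=\delta_n.
\end{gather*}

Assume that equality holds. Then $m=1$, so $\mu=\nu$, and \eqref{poly} is an equality for all pairs of points in $\supp\mu$. For $b\in\supp\mu$, the mass $p=\mu(\{\pm b\})$ therefore satisfies
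\begin{gather*}
\frac1n=\int\langle a,b\rangle^2d\mu(a)=p+(1-p)\alpha^2.
\end{gather*}
Thus $p=2/(n(n+1))$, and the claim follows.
\end{proof}

\begin{Theorem}\label{upper}
For $n\ge2$, every convex body $K\subset\mathbb R^n$ satisfies $\gamma(K)\le\delta_n$. If equality holds, then $K$ is a linear image of a polytope
\begin{gather*}
\{x\in\mathbb R^n:\ |\langle a_j,x\rangle|\le1\ \text{for}\ j=1,\dots,n(n+1)/2\},
\end{gather*}
where the $a_j$ are unit vectors with $|\langle a_i,a_j\rangle|=(n+2)^{-1/2}$ for $i\ne j$.
\end{Theorem}

\begin{proof}
By Proposition~\ref{rep}, the support of $\mu_K$ spans $\mathbb R^n$. After a linear transformation of $K$, we may therefore assume that $\mu_K$ satisfies the hypothesis of Lemma~\ref{moment}. For $b\in\supp\mu_K$, the second formula in \eqref{int-rep} shows that $\|b\|_K\ge|b|^2$. We take $u=b$ in \eqref{char} and integrate:
\begin{gather*}
\gamma(K)=\gamma(K)\int|b|^2d\mu_K(b)\le n\iint|\langle a,b\rangle|\,d\mu_K(a)d\mu_K(b)\le\delta_n.
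\end{gather*}
In the case of equality, Lemma~\ref{moment} describes $\supp\mu_K$, and this set determines $K$ by \eqref{int-rep}.
\end{proof}

For lower bounds we need bodies whose measure $\mu_K$ is known explicitly.

\begin{Definition}
A finite spanning set $O=-O\subset\mathbb R^n$ is called \emph{homogeneous} if some group of orthogonal maps acts transitively on it. We then put
\begin{gather*}
K_O:=\{x\in\mathbb R^n:\ \langle a,x\rangle\le1\ \text{for all }a\in O\},
\end{gather*}
and we write $E_{a\in O}$ for the average over $O$.
\end{Definition}

\begin{Lemma}\label{orbit}
Let $O\subset\mathbb R^n$ be homogeneous and $a_0\in O$. Then $\gamma(K_O)$ is the largest constant $c$ such that
\begin{gather}\label{one-facet}
c\,|\langle a_0,u\rangle|\le n\,E_{a\in O}|\langle a,u\rangle|\qquad\text{for all }u\in\mathbb R^n.
\end{gather}
\end{Lemma}

\begin{proof}
The gradient of $\|x\|_{K_O}=\max_{a\in O}\langle a,x\rangle$ lies in $O$ almost everywhere, and $\mu_{K_O}$ is invariant under the transitive group. Hence $\mu_{K_O}$ is the uniform distribution on $O$. By transitivity, \eqref{one-facet} holds for one $a_0\in O$ if and only if it holds for all of them. The lemma now follows from \eqref{char}.
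\end{proof}

\begin{Example}[equiangular lines]\label{etf}
Let $a_1,\dots,a_N\in\mathbb R^n$ be unit vectors with $|\langle a_i,a_j\rangle|=\theta\in{}]0,1[$ for $i\ne j$, where $1+(N-1)\theta^2=N/n$. The matrix $\sum_ja_ja_j^t$ has trace $N$, and its square has trace $N^2/n$. It therefore equals $(N/n)I_n$. Consequently
\begin{gather*}
\sum_{j=1}^N\sign\langle a_j,a_1\rangle\,a_j=a_1+\frac1\theta\sum_{j=2}^N\langle a_j,a_1\rangle a_j=\big(1+(N-1)\theta\big)a_1.
\end{gather*}
Thus $\sum_j|\langle a_j,u\rangle|\ge(1+(N-1)\theta)|\langle a_1,u\rangle|$ for all $u$, with equality for $u=a_1$. If $O=\{\pm a_j\}$ is homogeneous, Lemma~\ref{orbit} gives
\begin{gather*}
\gamma(K_O)=\frac nN\big(1+(N-1)\theta\big).
\end{gather*}
This applies to the following classical systems \cite{LS}:
\begin{center}
\begin{tabular}{c|c|c|l|c}
$n$&$N$&$\theta$&lines&$\gamma(K_O)$\\ \hline
$2$&$3$&$1/2$&diagonals of the regular hexagon&$4/3$\\
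$3$&$6$&$1/\sqrt5$&diagonals of the regular icosahedron&$(1+\sqrt5)/2$\\
$5$&$10$&$1/3$&permutations of $(1,1,1,-1,-1,-1)$&$2$\\
$7$&$28$&$1/3$&permutations of $(3,3,-1,\dots,-1)\in\mathbb R^8$&$5/2$\\
$23$&$276$&$1/5$&the regular two-graph on $276$ points&$14/3$
\end{tabular}
\end{center}
The third and fourth systems lie in the hyperplane where the coordinates sum to zero. Homogeneity is evident in the first four cases. In the last one, the Conway group $Co_3$ acts transitively on the lines; see \cite{GS}.
\end{Example}

For $n=2,3,7,23$, the value in the table is $\delta_n$, so Theorem~\ref{upper} is sharp in these dimensions. Up to isometry, the diagonals of the icosahedron are the only system of six equiangular lines in $\mathbb R^3$; see \cite{vLS}. The associated body $K_O$ is the regular dodecahedron. This proves part (2) of Theorem~\ref{main}.

\section{Polytopes with large chord--shadow products}

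Systems of equiangular lines as above are available in special dimensions only. We now give constructions which cover all dimensions.

\subsection{Tensor products and free sums}

For convex bodies $K\subset\mathbb R^n$ and $L\subset\mathbb R^m$, let $K\oplus L\subset\mathbb R^{n+m}$ be the unit ball of the norm $\|x\|_K+\|y\|_L$.

\begin{Lemma}\label{operations}\quad
\begin{enumerate}
\item[$(1)$] If $O\subset\mathbb R^n$ and $O'\subset\mathbb R^m$ are homogeneous, then so is the subset $O\otimes O':=\{a\otimes b:\ a\in O,\ b\in O'\}$ of $\mathbb R^{nm}$, and
\begin{gather*}
\gamma(K_{O\otimes O'})\ge\gamma(K_O)\,\gamma(K_{O'}).
\end{gather*}
\item[$(2)$] For all convex bodies $K\subset\mathbb R^n$ and $L\subset\mathbb R^m$,
\begin{gather*}
\frac{n+m}{\gamma(K\oplus L)}\le\frac n{\gamma(K)}+\frac m{\gamma(L)}.
\end{gather*}
\end{enumerate}
\end{Lemma}

\begin{proof}
The tensor product of the two groups acts transitively on $O\otimes O'$. The uniform distribution on $O\times O'$ is mapped to an invariant measure on this set, which must be the uniform distribution. Fix $a_0\in O$ and $b_0\in O'$, and regard $U\in\mathbb R^{nm}$ as an $n\times m$ matrix. Two applications of Lemma~\ref{orbit} give
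\begin{gather*}
nm\,E_{b\in O'}E_{a\in O}|\langle a,Ub\rangle|\ge\gamma(K_O)\,m\,E_{b\in O'}|\langle a_0,Ub\rangle|\ge\gamma(K_O)\gamma(K_{O'})\,|\langle a_0,Ub_0\rangle|.
\end{gather*}
A third application proves (1).

For (2), note that $\mu_{K\oplus L}$ is the product of $\mu_K$ and $\mu_L$, directly by the definition. Fix $(x,y)\in\mathbb R^{n+m}$ and put
\begin{gather*}
J=\iint|\langle a,x\rangle+\langle b,y\rangle|\,d\mu_K(a)d\mu_L(b).
\end{gather*}
Both measures are even. By Jensen's inequality, $J$ thus dominates $\int|\langle a,x\rangle|\,d\mu_K(a)$ as well as $\int|\langle b,y\rangle|\,d\mu_L(b)$. Now \eqref{char} yields
\begin{gather*}
\|x\|_K+\|y\|_L\le\Big(\frac n{\gamma(K)}+\frac m{\gamma(L)}\Big)J,
\end{gather*}
which is the assertion.
\end{proof}

\subsection{Polytopes associated with difference sets}

We index the coordinates of $\mathbb R^n$ by $\mathbb Z_n=\mathbb Z/n\mathbb Z$ and consider norms of the form
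\begin{gather}\label{cyc-norm}
\|u\|=\max_{x\in\mathbb Z_n}\sum_{i\in\mathbb Z_n}w_{i-x}|u_i|
\end{gather}
with a nonnegative weight $w\ne0$. Their unit balls are facet-transitive for every choice of $w$. We are thus free to choose the weight, and we take a Perron eigenvector.

\begin{Proposition}\label{cyclic}
For each nonempty set $A\subset\mathbb Z_n$ there is a weight $w$ with support $A$ such that the unit ball $K$ of \eqref{cyc-norm} satisfies
\begin{gather*}
\gamma(K)\ge\frac{|A-A|}{|A|}.
\end{gather*}
\end{Proposition}

\begin{proof}
For $x\in A-A$, let $r(x)$ be the number of pairs $(i,j)\in A\times A$ with $i-j=x$. Consider the matrix
\begin{gather*}
S=\Big(\frac1{r(i-j)}\Big)_{i,j\in A}.
\end{gather*}
It is symmetric because $r(-x)=r(x)$. Its entries are positive and have the sum $|A-A|$. Testing with the constant vector, we see that its largest eigenvalue $\lambda$ satisfies
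\begin{gather*}
\lambda\ge|A-A|/|A|.
\end{gather*}
By Perron's theorem, $Sw=\lambda w$ for a vector $w$ with positive entries. We extend $w$ by zero to $\mathbb Z_n$.

Let $O$ be the orbit of $w$ under cyclic shifts and sign changes of the coordinates. Then $O$ is homogeneous, and $K_O$ is the unit ball of \eqref{cyc-norm}. If $x\in\mathbb Z_n$ and $\varepsilon\in\{\pm1\}^n$ are independent and uniformly distributed, then $(\varepsilon_iw_{i-x})_i$ is uniformly distributed on $O$.

Let $u\in\mathbb R^n$ and $x\in A-A$. We first use Jensen's inequality, and then bound a maximum from below by an average of $r(x)$ terms:
\begin{gather*}
E_\varepsilon\Big|\sum_{i\in\mathbb Z_n}\varepsilon_iw_{i-x}u_i\Big|\ge\max_{i\in\mathbb Z_n}w_{i-x}|u_i|\ge\frac1{r(x)}\sum_{i,j\in A,\ i-j=x}w_j|u_i|.
\end{gather*}
Summing over $x\in A-A$ and discarding the other $x\in\mathbb Z_n$, we obtain
\begin{gather*}
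n\,E_{a\in O}|\langle a,u\rangle|\ge\sum_{i,j\in A}S_{ij}w_j|u_i|=\lambda\sum_{i\in A}w_i|u_i|\ge\lambda\,|\langle w,u\rangle|.
\end{gather*}
Lemma~\ref{orbit} with $a_0=w$ now shows that $\gamma(K_O)\ge\lambda$.
\end{proof}

\begin{Example}[projective planes]\label{singer}
Let $q$ be a prime power and $n=q^2+q+1$. By Singer's theorem \cite{S}, there is a set $A\subset\mathbb Z_n$ with $|A|=q+1$ and $A-A=\mathbb Z_n$. We obtain a polytope $K\subset\mathbb R^n$ with $\gamma(K)\ge n/(q+1)$. Since
\begin{gather*}
\sqrt n-\frac12\le q+\frac{3}{8q+4}<q+\frac1{q+1}=\frac n{q+1},
\end{gather*}
we have $\sqrt n-1/2<\Gamma_n<\sqrt n$ in these dimensions.
\end{Example}

\subsection{Comparison with the Euclidean ball}

To treat every dimension, we need a fairly precise estimate for $\beta_n$.

\begin{Lemma}\label{ball}
For $n\ge4$, $\beta_n^2<\frac2\pi\big(n+\frac59\big)$.
\end{Lemma}

\begin{proof}
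The formula $\kappa_n=\pi^{n/2}/\Gamma(n/2+1)$ gives
\begin{gather}\label{rec}
\beta_1=1,\qquad\beta_2=\frac4\pi,\qquad\beta_{n+2}=\frac{n+2}{n+1}\,\beta_n.
\end{gather}
By Stirling's formula, $b_n:=\beta_n^2/(n+5/9)$ tends to $2/\pi$. The identity
\begin{gather*}
(n+2)^2\Big(n+\frac59\Big)-(n+1)^2\Big(n+2+\frac59\Big)=\frac{n-3}9
\end{gather*}
shows that $b_n<b_{n+2}$ for $n\ge4$. Hence $b_n<2/\pi$ for these $n$.
\end{proof}

By an \emph{$(M,L)$-ruler} we mean a set of $M$ integers whose differences include $1,\dots,L$; see \cite{Le}.

\begin{Lemma}\label{ruler}
If an $(M,L)$-ruler exists, then for each integer $n\ge4$ with
\begin{gather}\label{range}
\frac2\pi M^2+\frac59\le n\le\frac\pi2\Big(\frac{2L+1}M\Big)^2-\frac59
\end{gather}
there is a polytope $K\subset\mathbb R^n$ with $\gamma(K)>\beta_n$.
\end{Lemma}

\begin{proof}
The image $A$ of the ruler in $\mathbb Z_n$ satisfies $|A|\le M$ and $|A-A|\ge\min(n,2L+1)$. Proposition~\ref{cyclic} thus gives a polytope with $\gamma(K)\ge\min(n,2L+1)/M$. By the left inequality in \eqref{range},
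\begin{gather*}
\frac{n^2}{M^2}>\frac{(n-5/9)(n+5/9)}{M^2}\ge\frac2\pi\Big(n+\frac59\Big).
\end{gather*}
By the right inequality, $(2L+1)^2/M^2\ge\frac2\pi(n+\frac59)$ as well. It remains to apply Lemma~\ref{ball}.
\end{proof}

We use the following theorem of Wichmann \cite{W}: for all integers $r,s\ge0$ there is an $(M,L)$-ruler with
\begin{gather*}
M=4r+s+3,\qquad L=4r(r+s+2)+3(s+1).
\end{gather*}
After elimination of $s$, this reads
\begin{gather}\label{wich}
3L=M^2+M-2-(M-6r-4)^2\qquad\text{for }M\ge4r+3.
\end{gather}
We can now prove the main result of this section.

\begin{Theorem}\label{all-dim}
For every $n\ge2$ there is an origin-symmetric polytope $K\subset\mathbb R^n$ with $\gamma(K)>\beta_n$.
\end{Theorem}

\begin{proof}
We begin with $n\ge144$. For $M\ge15$, choose $r$ with $|M-6r-4|\le3$. Then $r\ge2$ and $M\ge6r+1\ge4r+3$, so \eqref{wich} provides an $(M,L)$-ruler with
\begin{gather*}
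\frac{2L+1}M\ge\frac23(M+1)-\frac{19}{3M}>0.
\end{gather*}
Let $[x_M,y_M]$ be the corresponding interval \eqref{range}. Then
\begin{gather*}
y_M-x_{M+1}\ge\Big(\frac{2\pi}9-\frac2\pi\Big)(M+1)^2-\frac{38\pi}9\,\frac{M+1}M-\frac{10}9>15.7-14.2-1.2>0.
\end{gather*}
These intervals therefore cover $[x_{15},\infty[$. As $x_{15}<144$, Lemma~\ref{ruler} settles all $n\ge144$.

Next, we apply Lemma~\ref{ruler} to the following rulers. The last column lists the integers in the interval \eqref{range}.
\begin{center}
\begin{tabular}{c|c|l|c}
$M$&$L$&ruler&$n$\\ \hline
$4$&$6$&\eqref{wich} with $r=0$&$11$--$16$\\
$5$&$9$&\eqref{wich} with $r=0$&$17$--$22$\\
$6$&$13$&$\{0,1,2,6,10,13\}$&$24$--$31$\\
$7$&$17$&$\{0,1,2,3,8,13,17\}$&$32$--$38$\\
$8$&$23$&$\{0,1,2,11,15,18,21,23\}$&$42$--$53$\\
$9$&$29$&\eqref{wich} with $r=1$&$53$--$66$\\
$10$&$36$&\eqref{wich} with $r=1$&$65$--$83$\\
$11$&$43$&\eqref{wich} with $r=1$&$78$--$97$\\
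$12$&$50$&\eqref{wich} with $r=1$&$93$--$110$\\
$13$&$58$&$\{0,1,2,3,27,32,36,40,44,48,52,55,58\}$&$109$--$126$\\
$14$&$68$&\eqref{wich} with $r=2$&$126$--$149$
\end{tabular}
\end{center}
This leaves the dimensions $2\le n\le10$ and $n=23,39,40,41$.

The set $A=\{0,1,4,10,12,17\}$ has $15$ distinct positive differences, none of them larger than $17$. Hence $|A-A|=31$ in $\mathbb Z_n$ for $n=39,40,41$. In these dimensions Lemma~\ref{ball} gives $\beta_n<5.15<31/6$, and Proposition~\ref{cyclic} applies.

For $n=2,3,5,7,23$ we use Example~\ref{etf}. By \eqref{rec}, the values of $\beta_n$ in the first four cases are $4/\pi$, $3/2$, $15/8$ and $35/16$, and $\beta_{23}<4$ by Lemma~\ref{ball}. Each of them is smaller than the corresponding $\gamma(K_O)$.

Finally, tensor products of the systems in dimensions $2$, $3$ and $5$ give the following bounds by Lemma~\ref{operations}(1). Here $\phi=(1+\sqrt5)/2$, and $\beta_n$ is computed from \eqref{rec}.
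\begin{center}
\begin{tabular}{c|c|c}
$n$&lower bound for $\gamma(K)$&upper bound for $\beta_n$\\ \hline
$4=2\cdot2$&$16/9>1.77$&$1.70$\\
$6=2\cdot3$&$4\phi/3>2.15$&$2.04$\\
$8=2\cdot2\cdot2$&$64/27>2.37$&$2.33$\\
$9=3\cdot3$&$\phi^2>2.61$&$2.47$\\
$10=2\cdot5$&$8/3>2.66$&$2.59$
\end{tabular}
\end{center}
All dimensions $n\ge2$ are now covered.
\end{proof}

\subsection{The extremal constant in high dimensions}

The dimensions in Example~\ref{singer} are so close to each other that free sums fill the gaps at little cost.

\begin{Theorem}\label{asymp}
For $n\to\infty$, $\Gamma_n=\sqrt n+O\big(n^{2/5}\big)$.
\end{Theorem}

\begin{proof}
Theorem~\ref{upper} gives $\Gamma_n<\sqrt n$. By the theorem of Baker, Harman and Pintz \cite{BHP}, the interval $[x-x^{0.525},x]$ contains a prime for all sufficiently large $x$. Choose such a prime $q$ for $x=\sqrt n-1$, and put $k=q^2+q+1$. Then
\begin{gather*}
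1\le m:=n-k=O\big(n^{0.7625}\big).
\end{gather*}
Let $K\subset\mathbb R^k$ be the polytope of Example~\ref{singer}, and let $L$ be the Euclidean ball in $\mathbb R^m$. As $m/\beta_m=O(\sqrt m)$, Lemma~\ref{operations}(2) shows that
\begin{gather*}
\frac n{\gamma(K\oplus L)}\le q+1+\frac m{\beta_m}\le\sqrt n+O\big(n^{2/5}\big).
\end{gather*}
Hence $\Gamma_n\ge\gamma(K\oplus L)\ge\sqrt n-O(n^{2/5})$.
\end{proof}

Theorems~\ref{all-dim} and~\ref{asymp} are parts (1) and (3) of Theorem~\ref{main}, whose proof is now complete.

\begin{Remark}\label{proj}
Let $X$ be the normed space with unit ball $K$. By \eqref{char}, $\mu_K$ is a Pietsch measure for the identity of $X$ with constant $n/\gamma(K)$. The $1$-summing constant $\pi_1(X)$ and the projection constant $\lambda(X)$ satisfy $\pi_1(X)\lambda(X)\ge n$; see \cite{GG}. Therefore
\begin{gather*}
\gamma(K)\le n/\pi_1(X)\le\lambda(X).
\end{gather*}
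The inequality in Theorem~\ref{upper} can thus also be deduced from Proposition~\ref{rep} and the bound $\lambda(X)\le\delta_n$ in \cite{DL}. This argument does not convert lower bounds for projection constants into lower bounds for $\gamma$.
\end{Remark}

We conclude by returning to normed spaces.

\begin{Corollary}
For every $n\ge2$ there is an $n$-dimensional normed space whose unit ball $B$ lies in the interior of its Holmes--Thompson isoperimetrix $\widehat I_B$, and $B$ can be chosen smooth and strictly convex. The largest number $t_n$ such that $t_nB\subset\widehat I_B$ for some unit ball $B\subset\mathbb R^n$ satisfies
\begin{gather*}
1<t_n\le\frac{\delta_n}{\beta_n}\qquad\text{and}\qquad\lim_{n\to\infty}t_n=\sqrt{\frac\pi2}.
\end{gather*}
The upper bound is attained for $n=2,3,7,23$. In particular, $t_3=(1+\sqrt5)/3$, and the extremal unit balls in $\mathbb R^3$ are the linear images of the regular icosahedron.
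\end{Corollary}

\begin{proof}
By \eqref{iso}, the inclusion $tB\subset\widehat I_B$ with $t>0$ is equivalent to $t\le\gamma(B^\circ)/\beta_n$. Thus $t_n=\Gamma_n/\beta_n$, and Theorem~\ref{main} applies. The condition $\gamma(B^\circ)>\beta_n$ is open in the Hausdorff metric, so it persists under approximation by smooth, strictly convex bodies.
\end{proof}

\end{document}
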